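\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{{\small OPT}}

\begin{document}

\title{Once-punctured tori and knots in lens spaces: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baker's classification of the non-null homologous knots in lens spaces that have a once-punctured torus in their exterior. For knots of order at least $3$, a single disk reduces the problem to the Whitehead link; no bound on bridge number and no Scharlemann cycles are needed. For knots of order $2$ the list in Baker's 2006 preprint is incomplete, and we prove the corrected list.
\end{abstract}

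\maketitle

\section{Introduction}

Following Baker \cite{Bak}, we call a knot $K$ in a lens space $X$ an {\em \opt--knot} when its exterior $E(K)$ contains a properly embedded once-punctured torus $S$ whose boundary is essential in $\bdry E(K)$. The {\em order} $s$ of $K$ is the order of $[K]$ in $H_1(X)$, and $K$ is {\em unknotted} when $E(K)$ is a solid torus. Lens spaces are the manifolds $L(r,q)$ with $|r|\geq2$, and homeomorphisms may reverse orientation.

Write $W(\alpha,\beta)$ for surgery on the Whitehead link $W$, with the chirality fixed in \S\ref{sec:slopes}. A {\em torus knot of type} $\{\delta_a,\delta_b\}$ is a curve on a Heegaard torus at distances $\delta_a$ and $\delta_b$ from the two meridians. {\em Dyck's surface} is $T^2\#\R P^2$.

\begin{thm}\label{thm:main}
Up to homeomorphism, the non-null homologous \opt--knots in lens spaces are the following, where $k$ and $\ell$ are nonzero integers:
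\begin{itemize}
\item[(I)] the core of the $-6+1/k$ surgery in $W(-1,-6+1/k)\cong L(6k-1,2k-1)$, a torus knot of type $\{2,3\}$;
\item[(II)] the core of the $-4+1/k$ surgery in $W(-2,-4+1/k)\cong L(8k-2,4k+1)$, a torus knot of type $\{2,4\}$;
\item[(III)] the core of the $-3+1/k$ surgery in $W(-3,-3+1/k)\cong L(9k-3,3k-2)$, a torus knot of type $\{3,3\}$;
\item[(IV)] the core of the $-3$ surgery in $W(-3,-3+1/k)\cong L(9k-3,3k-2)$;
\item[(V)] the one-sided curve $K_{k,\ell}$ with orientable complement on the incompressible Dyck's surface in $L(8k\ell-2,\,4k\ell-2\ell-1)$;
\item[(VI)] the unknotted knots, that is, the cores of the $-r/q$ surgeries in the manifolds $W(-r/q,\infty)\cong L(r,q)$.
\end{itemize}
The knot $K_{k,1}$ is the core of the $-2$ surgery in $W(-2,-4+1/k)\cong L(8k-2,4k+1)$. The surface $S$ is compressible precisely for the knots of family {\rm (VI)}.
\end{thm}

\begin{proof}
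Lemma~\ref{lem:compress} gives the last assertion. When $S$ is incompressible, Theorem~\ref{thm:sgeq3} places $K$ in (I)--(IV) if $s\geq3$, and Theorem~\ref{thm:seq2} places it in (V) if $s=2$. The latter theorem also constructs $K_{k,\ell}$ and identifies $K_{k,1}$. The lens spaces and types in (I)--(IV) are computed in Lemma~\ref{lem:torusknots}. All the listed surgery cores are non-null homologous \opt--knots by (W1) of \S\ref{sec:slopes}.
\end{proof}

\subsection{A correction in order $2$.}
Theorem~1.1 of the preprint \cite{Bak} is the statement above with only $\ell=1$ allowed in (V). {\em In that form it is false.} The knot $K_{2,-2}$ has order $2$ in $L(34,13)$, so it is knotted. The only lens space of order $34$ in the knotted families of \cite{Bak} is $L(34,15)$, and $13\not\equiv\pm15^{\pm1}\pmod{34}$. The missing knots are lost in \cite[\S7.3]{Bak}, where the boundary of an incompressible once-punctured Klein bottle in a solid torus is taken to have distance $4$ from the meridian. Every positive multiple of $4$ occurs.

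For $s\geq3$ our statement is exactly that of \cite{Bak}. We have not consulted the journal version \cite{Bak11}. Consequences of it are stated in \cite[\S5]{BDH} with two integer parameters, so the correction may already appear there, and we claim no priority for it.

\begin{remark}
As in \cite[\S5]{BDH}, we exclude $S^1\times S^2$. This is necessary. Mazur's knot meets a sphere fiber three times, with signs $+,+,-$, and tubing two of the punctures gives a once-punctured torus in its exterior. That exterior is not a solid torus.
\end{remark}

\subsection{Earlier work.}
Baker's argument for $s\geq3$ starts from the main theorem of the hundred-page paper \cite{Bak06}, which makes $K$ one-bridge. It then lists the possible graphs of intersection with a Heegaard torus, treats them one at a time with Scharlemann cycles as in \cite{GT00}, and identifies the survivors from the tables of Martelli and Petronio \cite{MP06}. A further analysis of graphs handles $s=2$. We know of no other proof, although the range $s>12$ also follows from the work of Calegari and Gordon on small rational genus \cite[Theorem~5.2]{CG}.

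We keep the standard starting point, Gabai's thin position \cite{Gab87} and an Euler characteristic count on a graph of intersection (see \cite{Gor97}). However, we never bound the number of vertices or determine the graph. We look only for one product disk, in the sense of sutured manifolds, whose two arcs in $S$ are disjoint and not parallel. Such a disk exists because arc systems on a once-punctured torus are so symmetric. A neighborhood of its union with $S$ and $\bdry E(K)$ is already the exterior of $W$.

The lens space surgeries on $W$ were found in \cite{MP06}, and Kadokami, Maruyama and Shimozawa \cite{KMS} recovered them from Reidemeister torsion. In \S\ref{sec:torusknots} we also use torsion, and solve the resulting equation by counting coefficients. For $s=2$ we pass to Dyck's surface, as Baker does, and then follow the treatment of one-sided surfaces by Bredon and Wood \cite{BW69} and Rubinstein \cite{Rub78}; see also Iwakura \cite{Iwa}. Proofs of both steps are included. Beyond basic $3$--manifold topology and standard descriptions of $W$, we quote only Gabai's lemma (Lemma~\ref{lem:thin}) and the classical torsion formulas used in Lemma~\ref{lem:torsion}.

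\section{Preliminaries}

From now on $K\subset X$ is a non-null homologous \opt--knot with meridian $\mu$, and $\Delta$ is the distance between slopes. The kernel of $H_1(\bdry E(K))\to H_1(E(K))$ has rank one, so the primitive class $[\bdry S]$ generates it. Hence $\Delta(\mu,\bdry S)=s\geq2$.

\begin{lemma}\label{lem:compress}
The exterior $E(K)$ is irreducible, and $S$ is compressible if and only if $K$ is unknotted.
\end{lemma}

\begin{proof}
The lens space is irreducible and $K$ lies in no ball, so $E(K)$ is irreducible. Compressing $S$ yields a disk with boundary $\bdry S$, which makes $E(K)$ a solid torus. Conversely, $\pi_1(S)$ does not inject into $\Z$.
\end{proof}

If $S$ is incompressible then it is also $\bdry$--incompressible, since $\bdry E(K)$ is a torus and $S$ is not an annulus.

\subsection{Slopes and surgeries}\label{sec:slopes}
We take $W$ to be the result of $-1$ surgery on one component of the Borromean rings. A dot in place of a slope leaves that component unfilled. Let $B_\phi$ be the mapping torus of an orientation preserving homeomorphism $\phi$ of $S$; it depends only on the action of $\phi$ on $H_1(S)$. Let $\tau_x,\tau_y$ be the Dehn twists about curves $x,y\subset S$ that meet once. We recall three standard facts.

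\begin{itemize}
\item[(W1)] The components of $W$ are unknots, an isotopy exchanges them, and each bounds a once-punctured torus missing the other. Surgery of slope $-1$ on one turns the other into the left-handed trefoil.
\item[(W2)] For either sign, the exterior of the curve $x$ in a fiber of $B_{\tau_y^{\pm1}}$ is homeomorphic to $E(W)$, with $\bdry S$ a longitude. For $n\in\Z$, the manifold $W(-n,\cdot)$ is a once-punctured torus bundle.
\item[(W3)] For coprime $n\geq1$ and $p$, the Alexander polynomial of $W(-n/p,\cdot)$ is
\[A(z)=pz+(n-2p)+pz^{-1}.\]
\end{itemize}

For (W2), removing $x$ and $y$ from different fibers of $S\times S^1$ leaves the exterior of three coordinate circles in $T^3$. This is the exterior of the Borromean rings, with the fiber framings of $x$ and $y$ as meridians. Twisting about $x$ or $y$ is therefore integral surgery on the corresponding ring; compare \cite[Proposition~3]{HMW92}.

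For (W3), the Alexander polynomial is the order of the first homology of the infinite cyclic cover. In the infinite cyclic cover of the exterior of one component of $W$, the other lifts to a chain. A lifted longitude is thus homologous to $\pm(z-2+z^{-1})$ times a lifted meridian, and surgery imposes the single relation $n\pm p(z-2+z^{-1})$. The trefoil, $n=p=1$, determines the sign.

\subsection{Arcs in a once-punctured torus}
Two disjoint properly embedded arcs in $S$ are {\em linked} if their ends alternate around $\bdry S$.

\begin{lemma}\label{lem:arcs}
Two disjoint essential arcs in $S$ are parallel if and only if they are not linked. A finite system of disjoint essential arcs has at most three parallelism classes.

Let these classes contain fractions $a,b,c\geq0$ of the arcs, and identify $\bdry S$ with $\R/2\Z$ so that the ends of the arcs are equally spaced. Then $\bdry S$ is divided into consecutive intervals of lengths $a,b,c,a,b,c$, and each antipodal pair of intervals holds the ends of one class. If the intervals of length $a$ have midpoints $h$ and $h+1$, then every arc of their class joins $h+u$ to $h+1-u$ for some $|u|<a/2$; likewise for $b$ and $c$.
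\end{lemma}

\begin{proof}
An essential arc $e$ cuts $S$ into an annulus. A disjoint essential arc not linked with $e$ has both ends on one boundary circle of that annulus, so it is parallel to $e$. Parallel arcs are not linked because $S$ is orientable. Two linked arcs cut $S$ into a quadrilateral with truncated corners, and a third class must be one of its two crossing diagonals. So the system lies in at most three pairwise linked, untwisted bands, which gives the description of the ends.
\end{proof}

We call $a$ the {\em width} and $h\in\R/\Z$ the {\em center} of the class. An arc with ends $\xi,\xi'$ has center $(\xi+\xi'-1)/2$. The lemma has the following consequences.

\begin{itemize}
\item[(A1)] The antipodal map of $\bdry S$ permutes the pairs of ends of the arcs.
\item[(A2)] If a class has width $a$, then no other center is closer than $a/2$ to its center, and the two ends of an arc of any other class are more than $a$ apart.
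\item[(A3)] If there are three classes, then the gaps between consecutive centers in $\R/\Z$ are less than $1/2$.
\end{itemize}

\section{Torus knots and surgeries on $W$}\label{sec:torusknots}

\begin{thm}[\cite{MP06,KMS}]\label{thm:whitehead}
If $\alpha,\beta\neq\infty$ and $W(\alpha,\beta)$ is a lens space, then $\{\alpha,\beta\}$ is $\{-1,-6+1/k\}$, $\{-2,-4+1/k\}$ or $\{-3,-3+1/k\}$ for an integer $k\neq0$.
\end{thm}

\begin{proof}
Write the slopes in lowest terms as $-s/q$ and $-n/p$ with $s\geq n\geq0$. The homology $\Z/s\oplus\Z/n$ is finite, cyclic and nontrivial, so $s>n\geq1$. Lemma~\ref{lem:torsion} rules out $s=2$, gives $n/p=2$ if $s=3$, and gives $n/p\in\{1,2,3\}$ if $s\geq4$. Lemma~\ref{lem:torusknots} then determines the other slope.
\end{proof}

\begin{lemma}\label{lem:torsion}
Suppose $W(-s/q,-n/p)$ is a lens space, with $s\geq2$, $n\geq1$ and $p\neq0$. If $s=2$ then $n-4p=\pm1$. If $s=3$ then $n-3p=\pm1$. If $s\geq4$ then $n/p\in\{1,2,3\}$.
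\end{lemma}

\begin{proof}
Project the homology onto its summand $\Z/s$, generated by the first meridian. The two cores of a genus one Heegaard splitting map to units $u,v$, and the core of the first surgery maps to a unit $w$. For each $\zeta\neq1$ with $\zeta^s=1$, compute the Reidemeister torsion of the character $1\mapsto\zeta$ in two ways \cite{Mil62,Tur01}. The torsion of a lens space is $(1-\zeta^u)^{-1}(1-\zeta^v)^{-1}$. The torsion of $W(\cdot,-n/p)$ is $A(\zeta)(1-\zeta)^{-1}$, and filling multiplies it by $(1-\zeta^w)^{-1}$. Thus
\[A(\zeta)(1-\zeta^u)(1-\zeta^v)=\pm\zeta^j(1-\zeta)(1-\zeta^w).\]
The sign and $j$ come from choices of orientations and lifts of cells, so they do not depend on $\zeta$. For $s=2$ or $3$ we get $|A(\zeta)|=1$, which is the claim.

Let $s\geq4$. Replacing $u$ or $v$ by its negative changes only the factor $\pm\zeta^j$, so assume $1\leq v\leq u<s/2$. The polynomial
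\[P(z)=(1-z^u)(1+z+\dots+z^{v-1})\]
has coefficient $1$ in degrees $0,\dots,v-1$, coefficient $-1$ in degrees $u,\dots,u+v-1$, and no other terms. We have
\[A(z)P(z)\equiv\pm z^j(1-z^w)\pmod{z^s-1},\]
since the two sides agree at every $s$th root of unity, including $1$. So modulo $z^s-1$ the product $AP$ has just two nonzero coefficients, and they are $\pm1$.

If $u+v\leq s-2$, then the degrees $-1,\dots,u+v$ of $AP$ are distinct modulo $s$. Hence $AP$ equals the sum $p(z^{-1}-z^{u+v})$ of its extreme terms, and $p=\pm1$. The two roots of $A$ are then distinct roots of unity, so $|n-2p|<2$. This gives $p=1$ and $n\in\{1,2,3\}$.

Otherwise $u=v=(s-1)/2\geq2$. Modulo $z^s-1$, the coefficients of $AP$ in degrees $0$, $v-1$, $v$, $2v-1$ are $n-p$, $n-2p$, $2p-n$, $p-n$. At least two of them vanish, so $n/p\in\{1,2\}$.
\end{proof}

\begin{lemma}\label{lem:torusknots}
For $n=1,2,3$, the finite slopes on $W(-n,\cdot)$ that give lens spaces are $-6+1/k$, $-4+1/k$, $-3+1/k$ respectively, for $k\neq0$. The lens spaces and the cores of the fillings are as described in {\rm (I)}, {\rm (II)}, {\rm (III)}.
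\end{lemma}

\begin{proof}
By (W2) and (W3), $W(-n,\cdot)$ is a once-punctured torus bundle whose monodromy has trace $2-n$, and hence order $6$, $4$ or $3$. So it is Seifert fibered over the disk with two exceptional fibers $c_a,c_b$, of orders $(\delta_a,\delta_b)=(2,3)$, $(2,4)$ or $(3,3)$. A filling has cyclic fundamental group exactly when its slope has distance $1$ from the fiber slope $f$. In that case $c_a,c_b$ are the cores of a genus one Heegaard splitting, and the core of the filling is a regular fiber, a torus knot of type $\{\delta_a,\delta_b\}$.

The slope $\infty$ is such a slope, so $f\in\Z$ and the others are $f+1/k$. For the left-handed trefoil $f=-6$. For $n=2,3$, apply Lemma~\ref{lem:torsion} to $W(-n,f+1/k)$ with $k$ large. It shows that $f+1/k$ is within $1/k$ of $-4$ or $-3$ respectively, which determines $f$.

The lens spaces therefore have orders $|6k-1|$, $|8k-2|$ and $|9k-3|$. A lens space of order $|r|$ whose Heegaard cores satisfy $c_a=qc_b$ or $c_b=qc_a$ in homology is $L(r,q)$. Here $H_1(W(-n,\cdot))=\langle c_a,c_b\mid\delta_ac_a=\delta_bc_b\rangle$, and its torsion subgroup injects into the homology of the filling because the filling slope has infinite order.
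\begin{itemize}
\item For $n=1$, multiplying $2c_a=3c_b$ by $2k$ gives $c_b=4kc_a=-(2k-1)c_a$.
\item For $n=2$, the class $c_a-2c_b$ has order $2$, so $c_a=(4k+1)c_b$.
\item For $n=3$, the class $c_a-c_b$ has order $3$, so $c_a=(1\pm(3k-1))c_b$. Since $3k$ is not a unit, $c_a=-(3k-2)c_b$.\qedhere
\end{itemize}
\end{proof}

\section{The graph of intersection}\label{sec:graph}

In this section $s\geq3$, the surface $S$ is incompressible, and $K$ is not isotopic into a Heegaard torus. Put $K$ in thin position for a height function on $X$ whose regular levels are Heegaard tori. A level is {\em thick} if the nearest critical point of $K$ above it is a maximum and the nearest below it is a minimum. We use the basic lemma of thin position \cite[\S4]{Gab87}; for Heegaard surfaces other than spheres see \cite{Rie00} and \cite[\S3]{CG}.

\begin{lemma}[Gabai]\label{lem:thin}
After an isotopy of $S$ there is a thick level $\hat T$ such that $T=\hat T\cap E(K)$ is transverse to $S$, each component of $\bdry T$ meets $\bdry S$ in $s$ points, and every arc of $S\cap T$ is essential in $S$.
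\end{lemma}

Let $t=|\bdry T|\geq2$. The surface $T$ is compressible in $E(K)$: the first maximum above $\hat T$ gives a bridge disk, and the frontier of a neighborhood of that disk compresses $T$. Since $S$ is incompressible and $E(K)$ is irreducible, we may assume that no circle of $S\cap T$ bounds a disk in $T$.

The arcs of $S\cap T$ are the {\em edges}. Cutting $T$ along them gives the {\em faces}. The boundary of a face alternates between {\em sides}, which are copies of edges, and {\em corners}, which lie in $\bdry T$. A disk face with $2$, $4$ or $6$ sides is a {\em bigon}, {\em tetragon} or {\em hexagon}. The interior of a disk face misses $S$.

Coorient $S$, and give each side of a face the sign of the side of $S$ on which the face lies there. Every edge yields one side of each sign. A corner spans the annulus $\bdry E(K)-\bdry S$, so signs alternate around a face. The points of $\bdry S$ on one component of $\bdry T$ all have the same intersection sign, while the two ends of an edge have opposite ones. Hence consecutive sides of a face come from different edges.

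Make $\bdry S$ and $\bdry T$ straight in a flat structure on $\bdry E(K)$, with the components of $\bdry T$ equally spaced. The $st$ ends of edges are then equally spaced on $\bdry S=\R/2\Z$, as in Lemma~\ref{lem:arcs}. The first return map of the meridians to $\bdry S$ is a rotation $\theta$ of order $s$. Thus
\begin{equation}\label{eq:corner}
\text{a corner leaving a positive side at $\xi$ reaches a negative side at $\xi+\theta$.}
\end{equation}

\begin{lemma}\label{lem:tetragon}
If $s=3$ then no face is a tetragon.
\end{lemma}

\begin{proof}
Suppose a tetragon has positive sides $e_1,e_3$ and negative sides $e_2,e_4$. By \eqref{eq:corner}, the ends of $e_2,e_4$, rotated by $-\theta$, give a second pairing of the four ends of $e_1,e_3$. It differs from the first because the boundary of the face is connected. Only one pairing of four points on a circle is linked. So, reversing the coorientation if necessary, we may assume $e_1$ and $e_3$ are parallel.

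Let their class have width $a$. Choose the coordinate on $\bdry S$, and its direction, so that this class has center $0$ and $\theta\equiv1/3\pmod 1$. The ends of $e_1,e_3$ are $\{u,1-u\}$ and $\{v,1-v\}$ with $0<u-v<a$. There are two other pairings.

Suppose the ends of $e_2,e_4$ are $\{u,v\}+\theta$ and $\{1-u,1-v\}+\theta$. By (A2) both edges belong to the class of $e_1$. Their centers $\theta\pm(u+v-1)/2$ are then both $0$, so $2\theta\equiv0\pmod1$, which is false.

Suppose instead that the ends are $\{u,1-v\}+\theta$ and $\{v,1-u\}+\theta$. The centers are $1/3\pm d$, where $d=(u-v)/2<a/2$. If $d<1/6$, then the three centers $0$, $1/3-d$, $1/3+d$ violate (A3). If $d\geq1/6$, then $|1/3-d|\leq d<a/2$, so $d=1/3$ by (A2). But then the center $2/3$ is at distance $d<a/2$ from $0$, contrary to (A2).
\end{proof}

\begin{lemma}\label{lem:faces}
Either some face is a bigon, or every face is a tetragon or a hexagon.
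\end{lemma}

\begin{proof}
Let $|f|>0$ be the number of sides of a face $f$. Since $\chi(T)=-t$ and there are $st/2$ edges, $\sum\chi(f)=st/2-t$ and $\sum|f|=st$. Therefore
\[\sum_f\Bigl(\chi(f)-\Bigl(\frac12-\frac1s\Bigr)|f|\Bigr)=0.\]
If there is no bigon, then every disk face has at least $4$ sides, and at least $6$ when $s=3$ by Lemma~\ref{lem:tetragon}. No term of the sum is then positive, so every term is zero. A term vanishes only for a tetragon when $s=4$ or a hexagon when $s=3$.
\end{proof}

\section{$s\geq3$}\label{sec:sgeq3}

\begin{thm}\label{thm:sgeq3}
If $S$ is incompressible and $s\geq3$, then $K$ belongs to one of the families {\rm (I)--(IV)}.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:exists} and \ref{lem:recognize} below, $K$ is the core of the $\alpha$ surgery in some $W(\alpha,\beta)\cong X$, where $\alpha$ has numerator $\pm s$. Thus $\alpha\notin\{\infty,-1,-2\}$. Also $\beta\neq\infty$, since $K$ is knotted. Theorem~\ref{thm:whitehead} leaves only (I)--(IV).
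\end{proof}

A {\em rectangle} is a disk $D$ embedded in $E(K)$ whose boundary consists of four consecutive arcs $e,\gamma,e',\gamma'$, such that $D\cap S=e\cup e'$, $D\cap\bdry E(K)=\gamma\cup\gamma'$, and $D$ lies on opposite sides of $S$ along $e$ and along $e'$. It is {\em linked} if the disjoint arcs $e,e'$ are linked. Linked arcs are essential and not parallel.

\begin{lemma}\label{lem:exists}
If $S$ is incompressible and $s\geq3$, then there is a linked rectangle.
\end{lemma}

\begin{proof}
First suppose $K$ lies on a Heegaard torus. Then $E(K)$ is Seifert fibered and the essential surface $S$ is horizontal. As $S$ does not separate, $E(K)=B_\phi$ with fiber $S$ and $\phi$ periodic. We have $\phi_*\neq\pm1$, since the cokernel of $\phi_*-1$ is a quotient of the cyclic group $H_1(X)$. So $\phi$ is a rotation of order $3$, $4$ or $6$ of a hexagonal or square torus about its puncture. It carries a shortest essential arc $e$ to a disjoint arc not parallel to $e$, and $e\times I$ is a linked rectangle.

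In the remaining case we use \S\ref{sec:graph}. We build a rectangle $D$ in which $e$ is an edge and $\gamma,\gamma'$ are corners, and then show that it is linked.

{\em The rectangle.} If some face is a bigon, let $D$ be that face. Otherwise, by Lemma~\ref{lem:faces}, all faces are disks with at most six sides, and $S\cap T$ contains no circles. Choose a compressing disk $G$ for $T$ with $|\bdry G\cap S|$ minimal, and remove the circles of $G\cap S$ using the incompressibility of $S$. The curve $\bdry G$ meets $S$ because the faces are disks. An outermost arc $b$ of $G\cap S$ cuts off a disk $G'\subset G$, and $G'\cap T$ is an arc in a face $f$.

Since $G'$ lies on one side of $S$ along $b$, this arc joins sides $e_1,e_3$ of $f$ of the same sign. By minimality they are different sides. As $f$ has at most six sides, the arc cuts off a disk $f'\subset f$ containing exactly one whole side $e$. The edges $e_1,e,e_3$ are distinct, so $D=f'\cup G'$ is a rectangle. Its arc $e'$ consists of part of $e_1$, the arc $b$, and part of $e_3$. The interior of $b$ meets no edge.

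{\em It is linked.} The edge $e$ is essential. So is $e'$, for otherwise $D$ and the disk that $e'$ cuts from $S$ would form a $\bdry$--compression of $S$. Suppose $e$ and $e'$ are not linked. By Lemma~\ref{lem:arcs} they cobound a strip $Q\subset S$. It meets $\bdry S$ in intervals $[\xi,\xi+l_1]$ and $[\xi'-l_2,\xi']$, where $\xi,\xi'$ are the ends of $e$. Comparing the sums of the ends of $e$ and of $e'$, we find from \eqref{eq:corner} that
\[l_1-l_2\equiv\pm2\theta\pmod2.\]
As $\theta$ has order $s\geq3$, the class of $2\theta$ is a nonzero multiple of $2/s$. Hence $|l_1-l_2|\geq2/s$.

On the other hand, an edge contained in $Q$ is essential, so it has one end in each interval. The only edges that can meet $Q$ without lying in it are $e_1$ and $e_3$ in the second construction. Each of these then has just one end in $Q$, and those ends lie in different intervals. So the numbers of ends of edges in the two intervals differ by at most one. This gives $|l_1-l_2|\leq2/(st)<2/s$, a contradiction.
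\end{proof}

\begin{lemma}\label{lem:recognize}
If there is a linked rectangle, then up to homeomorphism $X=W(-s/q,\beta)$ for some $q$ and $\beta$, and $K$ is the core of the first surgery.
\end{lemma}

\begin{proof}
Let $D$ be the rectangle and $N$ a regular neighborhood of $\bdry E(K)\cup S\cup D$. Give the annulus obtained by cutting $\bdry E(K)$ along $\bdry S$ a product structure in which $\gamma,\gamma'$ are vertical. It defines an orientation preserving homeomorphism of $\bdry S$ taking $\bdry e$ to $\bdry e'$. Since $e,e'$ are essential, this extends to a homeomorphism $\phi$ of $S$ with $\phi(e)=e'$. Then $N$ is homeomorphic to a regular neighborhood of $\bdry B_\phi\cup S\cup(e\times I)$ in $B_\phi$. That neighborhood is the exterior of a curve $x$ in a fiber, namely the core of the annulus $S-e$.

Because $e$ and $e'$ are disjoint and not parallel, $x$ and $\phi(x)$ meet once. In a basis $x,y$ the matrix of $\phi$ thus has lower left entry $\pm1$, so it is the matrix of $\tau_x^i\tau_y^{\pm1}\tau_x^j$ for some $i,j$. Twists about $x$ are realized by surgery on $x$ and do not alter its exterior. By (W2), $N\cong E(W)$, and $\mu$ has slope $-s/q$ for some $q$. Here $q\neq0$ since $s\geq2$.

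Now $X=W(-s/q,\cdot)\cup Z$, where $Z$ is the closure of $E(K)-N$. The torus $\bdry Z$ compresses in $X$ because $\pi_1(X)$ is finite. If it compressed in $W(-s/q,\cdot)$, that manifold would be the connected sum of a solid torus and a rational homology sphere. Its Alexander polynomial would be constant, contrary to (W3). So $\bdry Z$ compresses in $Z$. A sphere in $Z$ bounds a ball in $E(K)$, and this ball misses $N$ since $N$ is connected and contains $\bdry E(K)$. Hence $Z$ is a solid torus.
\end{proof}

\section{$s=2$}\label{sec:seq2}

\begin{thm}\label{thm:seq2}
For nonzero $k,\ell$, the lens space $L(8k\ell-2,4k\ell-2\ell-1)$ contains exactly one knotted \opt--knot of order $2$ up to isotopy, namely the knot $K_{k,\ell}$ of {\rm (V)}. No other lens space contains one. The knot $K_{k,1}$ is the core of the $-2$ surgery in $W(-2,-4+1/k)$.
\end{thm}

\begin{proof}
If $s=2$, then $\bdry S$ bounds a M\"obius band with core $K$ in $X-E(K)$. Its union with $S$ is a Dyck's surface $R$. If $K$ is knotted, Lemma~\ref{lem:dyck} shows that $R$ is incompressible and determines $K$. By Lemma~\ref{lem:path}, $R$ is unique in $X$ up to isotopy and comes from a reduced path of length $3$. By Lemma~\ref{lem:lengththree}, such a path exists exactly in the stated lens spaces.

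Conversely, a path of length $3$ gives a Dyck's surface. A one-sided curve on it with orientable complement is an \opt--knot with $\Delta(\mu,\bdry S)=2$, so it has order $2$. It is knotted, since an unknotted knot generates $H_1(X)$ and $|8k\ell-2|>2$.

Finally, the core of the $-2$ surgery in $W(-2,-4+1/k)$ is an \opt--knot of order $2$. By Lemma~\ref{lem:torusknots} it lies in $L(8k-2,4k+1)\cong L(8k-2,4k-3)$, so it is knotted and equals $K_{k,1}$.
\end{proof}

Here a closed surface is called {\em incompressible} if it has no embedded compressing disk. The first half of the next lemma is well known.

\begin{lemma}\label{lem:dyck}
Up to isotopy in $R$, the knot $K$ is the only one-sided simple closed curve with orientable complement. If $S$ is incompressible, so is $R$.
\end{lemma}

\begin{proof}
Regard $R$ as $S$ with antipodal boundary points identified, so that $\bdry S$ double covers $K$. Isotope a simple closed curve $c\subset R$ to cross $K$ in the least number $m$ of points. Then $c$ is one-sided exactly when $m$ is odd. Suppose $m>0$, so that $c$ meets $S$ in $m$ arcs.

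If some arc is inessential then $m=1$, since otherwise an outermost such arc would let us reduce $m$. In this case $c$ is isotopic into a M\"obius band around $K$, and hence to $K$. If all the arcs are essential, then by (A1) each arc closes up with its antipodal arc, so $m\leq2$. When $m=1$, an arc linked with $c$ and having antipodal ends gives a one-sided curve missing $c$, so $R-c$ is non-orientable. This proves the first assertion. When $m=2$, the two arcs are parallel, and $c$ bounds a M\"obius band whose core is a curve of the kind just considered.

Now let $c$ bound a compressing disk, so that $m$ is even. If $m=0$, then the disk compresses $S$. If $m=2$, then compression yields a projective plane and a disjoint Klein bottle. Since $X$ is irreducible, the exterior of the projective plane is a ball, which cannot contain a Klein bottle.
\end{proof}

Fix a genus one Heegaard splitting $X=V_a\cup V_b$ with meridians $m_a,m_b$. Let $F\subset V_a$ be a properly embedded surface bounded by one essential curve. A {\em band move} attaches to $F$ a band in $\bdry V_a$ running from one side of $\bdry F$ to the other, and pushes the interior into $V_a$. In coordinates where $\bdry F=(1,0)$, these bands are indexed up to isotopy by $i\in\Z$, and the new boundary is $(2i+1,2)$. So every slope at distance $2$ from $\bdry F$ arises from exactly one band.

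A {\em path} of length $g$ is a sequence of slopes $m_a=x_0,x_1,\dots,x_g=m_b$ with $\Delta(x_i,x_{i+1})=2$. It is {\em reduced} if $x_{i-1}\neq x_{i+1}$ for all $i$. A path determines a closed surface of Euler characteristic $2-g$ up to isotopy: start with a meridian disk of $V_a$, make the $g$ band moves, and cap off in $V_b$. The following lemma and the standard form in its proof are due to Rubinstein \cite[Proposition~11 and Theorem~12]{Rub78}, after \cite{BW69}. The description by paths in a tree appears in \cite{Iwa}.

\begin{lemma}\label{lem:path}
Every closed, connected, non-orientable, incompressible surface $R\subset X$ is isotopic to the surface of a reduced path. There is at most one reduced path.
\end{lemma}

\begin{proof}
Isotope $R$ to meet $V_b$ in as few meridian disks as possible. There is at least one, since $R$ does not embed in a solid torus. By minimality and the irreducibility of $X$, the connected surface $F=R\cap V_a$ is incompressible. In a solid torus, a connected incompressible surface with boundary is either a disk or $\bdry$--compressible. A $\bdry$--compressing disk for $F$ meets $\bdry V_a$ in an arc spanning an annulus of $\bdry V_a-\bdry F$, since otherwise $F$ would compress.

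If $\bdry F$ were disconnected, pushing $R$ across that disk would merge two meridian disks of $V_b$ into a boundary parallel disk, which could be pushed out of $V_b$. So $\bdry F$ is connected, and $F$ arises by a band move from an incompressible surface of larger Euler characteristic with one essential boundary curve. Repeating this, we reach a meridian disk of $V_a$ and obtain a path. If $x_{i-1}=x_{i+1}$, then two successive bands are dual to each other and form a tube. Its meridian is non-separating in $R$ and bounds a compressing disk. So the path is reduced.

For uniqueness take $m_a=(0,1)$. Slopes at distance $2$ agree modulo $2$, so every slope on a path is $(2p,q)$ with $q$ odd. Two such slopes have distance $2$ exactly when the fractions $p/q$ are adjacent in the Farey graph. Two different reduced paths would thus give a cycle in the Farey graph with only odd denominators. Such a cycle contains all three vertices of some Farey triangle, but every Farey triangle has a vertex of even denominator.
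\end{proof}

\begin{lemma}\label{lem:lengththree}
There is a reduced path of length $3$ if and only if $X$ is homeomorphic to $L(8k\ell-2,4k\ell-2\ell-1)$ for some nonzero $k,\ell$.
\end{lemma}

\begin{proof}
Let $x,y$ be primitive vectors at distance $2$. The slopes at distance $2$ from $x$ are $y-2kx$ for $k\in\Z$. So $m_a,x,y,m_b$ is a path exactly when $m_a=y-2kx$ and $m_b=x-2\ell y$ for some $k,\ell$, and it is reduced exactly when $k\ell\neq0$. The integral vector $\lambda=(x+m_a)/2$ is a longitude of $V_a$, and
\[x=2\lambda-m_a,\qquad y=4k\lambda+(1-2k)m_a,\qquad m_b=(2-8k\ell)\lambda+(4k\ell-2\ell-1)m_a.\]
The last formula identifies $X$, and the three formulas give a reduced path for every choice of nonzero $k,\ell$.
\end{proof}

\begin{remark}
For the example $L(34,13)$ of the introduction, the reduced path is $(0,1)$, $(2,1)$, $(8,3)$, $(34,13)$.
\end{remark}

\end{document}
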